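# Complicated trees of every regular height and non-embeddable κ-saturated models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that if $T\subseteq T_1$, $T$ is unsuperstable and $\lambda>|T_1|$, then $T_1$ has $2^\lambda$ models of size $\lambda$ whose reducts are pairwise not elementarily embeddable. The proof rests on a theorem about trees with $\omega+1$ levels. We prove the tree theorem for $\kappa+1$ levels, for every regular $\kappa$, with one construction covering all singular $\lambda$. We deduce the corresponding theorem for $\kappa$-compact and $\kappa$-saturated models, apart from certain cardinals arising from a failure of the Singular Cardinal Hypothesis. For $\kappa=\aleph_0$ we recover Shelah's theorem with a stronger conclusion.

## 1. Introduction

Throughout, $\kappa$ is an infinite regular cardinal and theories are complete. A model is *$\kappa$-compact* if it realizes every finitely satisfiable set of fewer than $\kappa$ formulas with parameters. Every model is $\aleph_0$-compact. If $\kappa$ exceeds the number of formulas, $\kappa$-compact means $\kappa$-saturated.

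As in [3], $\kappa<\kappa(T)$ means that there are formulas $\varphi_k$ $(k<\kappa)$ such that, for every $\lambda$, some model of $T$ contains finite tuples $a_s$ $(s\in{}^{\le\kappa}\lambda)$ with
$$\models\varphi_k(a_\eta,a_{(\eta\restriction k)^\frown\gamma})\iff\gamma=\eta(k)\qquad(\eta\in{}^\kappa\lambda,\ k<\kappa,\ \gamma<\lambda).\tag{1}$$
For $\kappa=\aleph_0$ this is unsuperstability. It holds for all $\kappa$ if $T$ is unstable. For stable $T$, $\kappa(T)$ is the usual forking invariant.

### Previous results

For $\kappa=\aleph_0$ the best result is Shelah's theorem [1] quoted in the abstract. Its combinatorial form says that $K^\omega_{\rm tr}$ has the full $(\lambda,\lambda,\mu,\mu)$-super-bigness property whenever $\lambda>\mu$. The proof for singular $\lambda$ has five cases, depending on cardinal arithmetic.

For uncountable $\kappa$ the results I know are partial, and all are due to Shelah.

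- The stationary-set method of [2, VIII §2] applies to regular $\lambda$ such that $\chi^{<\kappa}<\lambda$ for all $\chi<\lambda$. I claim no novelty in that case.
- For $\lambda=\lambda^\kappa\ge2^{|T|}$, black boxes give $2^\lambda$ non-isomorphic models, even $\kappa$-resplendent ones [4, 5]. The embeddings excluded in [4, §2] preserve an infinitary formula and its negation, which elementary embeddings need not do. The case $\lambda=\lambda^{<\kappa}<\lambda^\kappa$ is explicitly set aside in [5].
- Bigness for taller trees is set up in [6], with existence theorems "for many $\lambda$".
- A remark in [1, §3] says that, for $T_1=T$, the construction adapts to higher saturation. The taller trees are not constructed there.

### New results

Call $\lambda$ *$\kappa$-exceptional* if $\lambda=2^\chi>\chi^+$ for a singular strong limit $\chi$ with $\operatorname{cf}\chi<\kappa$. No cardinal is $\aleph_0$-exceptional. Under SCH no cardinal is $\kappa$-exceptional for any $\kappa$. All theorems below are proved in ZFC.

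**Theorem 1.** Let $T\subseteq T_1$ and $\kappa<\kappa(T)$. Suppose that $\lambda=\lambda^{<\kappa}>|T_1|^{<\kappa}$ is not $\kappa$-exceptional. There are $\kappa$-compact models $\mathfrak M_A$ of $T_1$ $(A\subseteq\lambda)$, each of size $\lambda$, such that the $\tau(T)$-reduct of $\mathfrak M_A$ embeds elementarily into that of $\mathfrak M_{A'}$ if and only if $A\subseteq A'$. In particular, $2^\lambda$ of the reducts are pairwise non-embeddable. If also $\lambda>2^{|T_1|}$, the models can be taken $\kappa$-saturated.

Shelah's theorem is the case $\kappa=\aleph_0$. As an example beyond it, every countable unstable theory has $2^\lambda$ pairwise non-embeddable $\aleph_1$-saturated models of size $\lambda=\beth_{\omega_1}$.

I do not know whether Theorem 1 holds at exceptional cardinals. For stable $T=T_1$ they cause no difficulty.

**Theorem 2.** Let $T$ be stable, $\kappa<\kappa(T)$, and $\lambda=\lambda^{<\kappa}>|T|+\kappa^+$. Then $T$ has $2^\lambda$ $\kappa$-compact models of size $\lambda$, none elementarily embeddable into another. If $\lambda\ge2^{|T|}$, they can be taken $\kappa$-saturated.

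Under Shelah's original hypotheses the conclusion can be strengthened.

**Theorem 3.** Let $T\subseteq T_1$, with $T$ unsuperstable, and let $|T_1|\le\mu<\lambda$. There are models $\mathfrak M_A$ of $T_1$ of size $\lambda$, with the embeddability pattern of Theorem 1, such that:

(a) each realizes at most $|X|+|T_1|$ types over every subset $X$;

(b) the pattern persists in every $\mu^+$-c.c. forcing extension.

All three results rest on the following theorem, whose terms are defined in §2.

**Theorem 4.** Let $\kappa\le\mu<\lambda$. If $\lambda=\kappa^+$, assume $\kappa^{<\kappa}=\kappa$. Then there is a thin complicated system of $\lambda$ subsets of ${}^\kappa\lambda$. If $\chi^{<\kappa}<\lambda$ for all $\chi<\lambda$, the witnessing frames can be taken closed.

For singular $\lambda$ the first assertion needs no cardinal arithmetic. Section 9 discusses the necessity of the hypotheses.

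The idea of placing patterns on club-guessing sequences comes from [1, §2]. The main new ingredient is Lemma 4.1, which lets the patterns be ordinary ladders on one auxiliary regular cardinal.

## 2. Definitions and quoted facts

Fix $\kappa\le\mu<\lambda$ and a sufficiently large regular $\Omega$. A *submodel* is an elementary submodel of $(H(\Omega),\in,<^*)$, with $<^*$ a well-ordering, that includes $(\mu+1)\cup\{\lambda\}$. Intersections of submodels are submodels. A submodel $M$ is *closed* if ${}^{<\kappa}M\subseteq M$.

For $\beta<\lambda$ put $M{\uparrow}\beta=\min(M\cap[\beta,\lambda])$. Write $\operatorname{pr}(\nu)$ for the set of proper initial segments of $\nu$, and $S^\Lambda_\kappa=\{\delta<\Lambda:\operatorname{cf}\delta=\kappa\}$.

A *system* is a sequence $\langle B_\alpha:\alpha<\lambda\rangle$ with $B_\alpha\subseteq{}^\kappa\lambda$, $|B_\alpha|\le\lambda$, and $\eta(0)=\alpha$ for all $\eta\in B_\alpha$. It is *thin* if, for every infinite set $X$, at most $|X|$ members $\eta$ of $\bigcup_\alpha B_\alpha$ satisfy $\operatorname{pr}(\eta)\subseteq X$.

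A *frame for $(\alpha,x)$* consists of $\eta\in B_\alpha$ and submodels $M_i\subseteq N_i\subseteq M_j$ $(i<j<\kappa)$ such that $x\in M_0$ and:

**(E)** For every $i$ there is $k<\kappa$ with $\eta\restriction k\in M_i$ and $\eta(k)\in N_i\setminus M_i$.

The frame is *closed* if all $M_i,N_i$ are closed. We write $M=\bigcup_iM_i$.

A sequence $\nu\in{}^{\le\kappa}\lambda$ is *quiet* in the frame if, for all large $i<\kappa$:

**(Q1)** Every initial segment of $\nu$, including $\nu$, that lies in $N_i$ lies in $M_i$.

**(Q2)** If $m<\lg\nu$ and $\nu\restriction m\in M_i$, then $M_i{\uparrow}\nu(m)=N_i{\uparrow}\nu(m)$.

The system is *complicated* if, for all $\alpha<\lambda$ and $x\in H(\Omega)$, there is a frame for $(\alpha,x)$ in which every member of $\bigcup_{\beta\ne\alpha}B_\beta$ is quiet.

For $\kappa=\aleph_0$, the trees generated by a complicated system, padded to size $\lambda$, witness the full $(\lambda,\lambda,\mu,\mu)$-super-bigness property of [1]. Indeed, (E) and (Q1) give clauses (v) and (vi) of its Definition 1.1.

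When constructing a frame, we always assume that $x$ codes $\alpha$ and all objects used to define the system.

**Lemma 2.1.** In any frame, $\nu$ is quiet if $\lg\nu<\kappa$, or if $\operatorname{pr}(\nu)\not\subseteq M$, or if $\operatorname{pr}(\nu)\subseteq M_i$ for some $i$. In particular, every $\nu\in M$ is quiet.

*Proof.* Submodels are closed under initial segments of members of ${}^{\le\kappa}\lambda$. So in the first two cases fewer than $\kappa$ initial segments of $\nu$ lie in $M$, and they all lie in one $M_i$. Also, for each $\beta$ the sequence $M_0{\uparrow}\beta\ge N_0{\uparrow}\beta\ge M_1{\uparrow}\beta\ge\cdots$ is eventually constant. Regularity of $\kappa$ gives quietness.

In the remaining case $\lg\nu=\kappa$ and all entries of $\nu$ lie in $M_i$. The sequence $\nu$ itself lies in $N_j\setminus M_j$ for at most one $j$. ∎

For $r,s\in{}^{\le\kappa}\lambda$, let $\operatorname{rel}(r,s)$ record the lengths of $r$, of $s$ and of their longest common initial segment $r\wedge s$, and whether $r<_{\rm lex}s$. A proper initial segment counts as lexicographically smaller. Sequences $\langle s_l\rangle,\langle s'_l\rangle$ of equal length are *similar* if $\operatorname{rel}(s_l,s_m)=\operatorname{rel}(s'_l,s'_m)$ for all $l,m$.

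Besides textbook material, we use four known results.

**Fact A** ([2, VII §3]; see [3, §1]). If $T\subseteq T_1$ and $\kappa<\kappa(T)$, the tuples in (1) can be found in a model of $T_1$ so that similar finite sequences of indices give tuples of the same type.

**Fact B** ([7, §1]). If $\lambda>\kappa^+$ is regular, there are a stationary $S\subseteq S^\lambda_\kappa$, sets $e_\zeta$ $(\zeta<\lambda)$, and clubs $D_\delta\subseteq\delta$ of order type $\kappa$ $(\delta\in S)$, such that $D_\delta\cap(\sigma+1)\in\{e_\zeta:\zeta<\delta\}$ for all $\sigma<\delta$.

**Fact C** ([8]). If $\lambda=\chi^+=2^\chi$, then $\diamondsuit_S$ holds for every stationary $S\subseteq\{\delta<\lambda:\operatorname{cf}\delta\neq\operatorname{cf}\chi\}$.

**Fact D** ([9]). If $\theta>\kappa^+$ is regular, then $S^\theta_\kappa$ has $\theta^+$ stationary subsets with pairwise nonstationary intersections.

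## 3. Club guessing

The results of this section are Shelah's; see [1, §2] and [7]. We include proofs of the forms needed.

Fix a limit ordinal $\tau$ of cofinality $\kappa$. A subset of $\delta$ is *long* if it has a subset of order type $\tau$ that is cofinal in $\delta$.

**Lemma 3.1.** Let $\vartheta<\Lambda$ be regular. For $\zeta<\vartheta$ and $\delta\in S^\zeta\subseteq\Lambda$, let $D^\zeta_\delta\subseteq\delta$ have size less than $\vartheta$. Suppose that for every club $E\subseteq\Lambda$ some $D^\zeta_\delta\cap E$ is long. Then there are $\zeta$ and a club $E^*$ such that, for every club $E$, some $D^\zeta_\delta\cap E^*$ is long and included in $E$.

*Proof.* Otherwise build decreasing clubs $E_j$ $(j\le\vartheta)$ such that no long set $D^\zeta_\delta\cap E_j$ is included in $E_{j+1}$. At successor steps, intersect the counterexamples for all $\zeta$. Choose $\zeta,\delta$ with $D^\zeta_\delta\cap E_\vartheta$ long. The sets $D^\zeta_\delta\cap E_j$ $(j<\vartheta)$ are long and eventually constant, a contradiction. ∎

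A *$\tau$-guessing sequence on $\Lambda$* is a family of increasing cofinal maps $c_\delta:\tau\to\delta$, indexed by a set of ordinals $\delta<\Lambda$, such that:

**(G1)** Every club of $\Lambda$ includes the range of some $c_\delta$.

**(G2)** For each $\gamma<\Lambda$, there are fewer than $\Lambda$ restrictions $c_\delta\restriction\xi$ with $c_\delta(\xi)=\gamma$.

**Lemma 3.2.** Let $\vartheta>\tau$ be regular and $\Lambda=\vartheta^+$. Every stationary $S\subseteq S^\Lambda_\kappa$ has a subset that indexes a $\tau$-guessing sequence.

*Proof.* Fix surjections $g_\gamma:\vartheta\to\gamma$ for $0<\gamma<\Lambda$. Put $D^\zeta_\gamma=g_\gamma[\zeta]$ and $D^\zeta_0=\emptyset$. Let
$$S^\zeta=\{\delta\in S: D^\zeta_\delta\cap\gamma=D^\zeta_\gamma\text{ for all }\gamma\in D^\zeta_\delta\}.$$
Each $\delta\in S$ belongs to $S^\zeta$ for a club of $\zeta<\vartheta$.

Given a club $E$, choose an additively indecomposable $\delta\in S$ above $\vartheta$ with $\operatorname{otp}(E\cap\delta)=\delta$. Then $E\cap\delta$ is long, and a witnessing subset is included in $D^\zeta_\delta$ for all large $\zeta$. So Lemma 3.1 supplies $\zeta$ and $E^*$.

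For each $o<\vartheta$ admitting an increasing cofinal map $\tau\to o$, fix such a map $\pi_o$. Suppose $\delta\in S^\zeta$ and $D^\zeta_\delta\cap E^*$ is long, of order type $o$. Let $c_\delta(\xi)$ be its $\pi_o(\xi)$-th member. Then (G1) holds.

If $c_\delta(\xi)=\gamma$, then $D^\zeta_\delta\cap E^*\cap\gamma=D^\zeta_\gamma\cap E^*$. Hence $\gamma$ and $o$ determine $c_\delta\restriction\xi$, which gives (G2). ∎

For regular $\Lambda>\mu$, a *$\Lambda$-chain* is a continuous increasing sequence $\langle P_\xi:\xi<\Lambda\rangle$ of submodels of size less than $\Lambda$, with $\Lambda\in P_0$, $P_\xi\in P_{\xi+1}$ and $P_\xi\cap\Lambda\in\Lambda$. Every member of $P_\xi$ of size less than $\Lambda$ is a subset of $P_\xi$.

If $\chi^{<\kappa}<\Lambda$ for all $\chi<\Lambda$, we take every $P_{\xi+1}$ closed. Then $P_\delta$ is also closed when $\operatorname{cf}\delta=\kappa$. This applies to $\Lambda=\chi^{++}$ whenever $\chi=\chi^{<\kappa}\ge\mu$.

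Suppose a $\tau$-guessing sequence belongs to $P_0$. Choose $\delta$ with $\operatorname{ran}c_\delta\subseteq\{\gamma:P_\gamma\cap\Lambda=\gamma\}$. Put $W_\xi=P_{c_\delta(\xi)+1}$ and $W=\bigcup_{\xi<\tau}W_\xi$. Using (G2), we get
$$W=P_\delta,\quad W\cap\Lambda=\delta,\quad W_\xi\in W_{\xi+1},\quad c_\delta\restriction(\xi+1)\in W_\xi,\quad c_\delta(\xi+1)\notin W_\xi.\tag{2}$$
The set of limit points of $W_\xi\cap\lambda$ has size less than $\Lambda$, so it is included in $W_{\xi+1}$.

## 4. The two-chain lemma

**Lemma 4.1.** Let $\theta>\kappa$ be regular. Let $\langle W_\xi:\xi<\theta\cdot\kappa\rangle$ be an increasing sequence of submodels whose union $W$ contains all limit points of each $W_\xi\cap\lambda$. Let $H$ be a submodel having $\theta$ and this sequence as elements, with $H\cap\theta=t<\theta$. Let $\rho:\kappa\to t$ be increasing and cofinal, and put
$$\xi_i=\theta\cdot i+\rho(i),\qquad M_i=W_{\xi_i}\cap H,\qquad N_i=W_{\xi_i+1}\cap H.$$
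Then $M=W\cap H$, and:

(a) every limit point $\varepsilon<\lambda$ of $M\cap\lambda$ belongs to $W\cup H$;

(b) every $\nu\in{}^\kappa\lambda$ that belongs to $W\cup H$ is quiet with respect to $\langle M_i,N_i\rangle$.

*Proof.* The $\xi_i$ are cofinal in $\theta\cdot\kappa$, so $M=W\cap H$.

(a) Suppose $\varepsilon\notin H$, and let $\gamma=H{\uparrow}\varepsilon>\varepsilon$. The ordinal $\sup(W\cap\gamma)$ lies in $H\cap[\varepsilon,\gamma]$, so it equals $\gamma$.

For $i<\kappa$, the ordinal $\gamma_i=\sup(W_{\theta\cdot i}\cap\gamma)$ lies in $H$. So it is either $\gamma$ or less than $\varepsilon$. Since $\sup_i\gamma_i=\gamma$, some $\gamma_i$ equals $\gamma$.

For this $i$ and any $\beta\in H\cap\varepsilon$, the least ordinal of $W_{\theta\cdot i}$ above $\beta$ lies in $H\cap\gamma$, hence below $\varepsilon$. Thus $\varepsilon$ is a limit point of $W_{\theta\cdot i}\cap\lambda$, and $\varepsilon\in W$.

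(b) By the proof of Lemma 2.1, we may assume $\operatorname{pr}(\nu)\subseteq M$. If $\nu\in W$, then $\operatorname{pr}(\nu)\subseteq W_{\xi_i}\cap H$ for some $i$, so $\nu$ is quiet.

Suppose $\nu\in H$. Let $J$ be the set of $\xi<\theta\cdot\kappa$ such that either some initial segment of $\nu$ lies in $W_{\xi+1}\setminus W_\xi$, or $W_{\xi+1}{\uparrow}\nu(m)<W_\xi{\uparrow}\nu(m)$ for some $m$. Each initial segment contributes at most one $\xi$, and each $m$ finitely many. So $|J|\le\kappa$. Also $J\in H$. Therefore
$$\sup\{s<\theta:\theta\cdot i+s\in J\text{ for some }i<\kappa\}\in H\cap\theta=t.$$
It follows that $\xi_i\notin J$ for all large $i$, which gives (Q1).

For such $i$ and any $m$, both $\xi_i$ and $\nu(m)$ lie in $H$. So the ordinal $W_{\xi_i}{\uparrow}\nu(m)=W_{\xi_i+1}{\uparrow}\nu(m)$ lies in $H$, hence in $M_i$. It therefore equals both $M_i{\uparrow}\nu(m)$ and $N_i{\uparrow}\nu(m)$. This is (Q2). ∎

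Given $c_\delta:\theta\cdot\kappa\to\delta$ and $\rho_t:\kappa\to t$, define $\eta_{\alpha,\delta,t}\in{}^\kappa\lambda$ by
$$\eta_{\alpha,\delta,t}(0)=\alpha,\qquad \eta_{\alpha,\delta,t}(1+i)=\big\langle\rho_t(i),\ c_\delta(\theta\cdot i+\rho_t(i)+1)\big\rangle,\tag{3}$$
where the brackets denote Gödel pairing.

## 5. Proof of Theorem 4

### Singular λ

Choose $\theta=\chi^{++}<\lambda$ with $\chi\ge\mu+\operatorname{cf}\lambda$. Choose cardinals $\Lambda_j=\chi_j^{++}$ $(j<\operatorname{cf}\lambda)$, increasing and cofinal in $\lambda$, with $\chi_j\ge\theta$. For the assertion about closed frames, also require $\chi^{<\kappa}=\chi$ and $\chi_j^{<\kappa}=\chi_j$. Let $j(\alpha)$ be the least $j$ with $\alpha<\Lambda_j$.

By splitting stationary sets and applying Lemma 3.2, choose:

- pairwise disjoint sets $V_j\subseteq S^\theta_\kappa$ $(j<\operatorname{cf}\lambda)$, each indexing a $\kappa$-guessing sequence $\langle\rho_t:t\in V_j\rangle$ on $\theta$;
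- for each $j$, pairwise disjoint sets $S_\alpha\subseteq S^{\Lambda_j}_\kappa$ (for $j(\alpha)=j$), each indexing a $\theta\cdot\kappa$-guessing sequence $\langle c^\alpha_\delta:\delta\in S_\alpha\rangle$ on $\Lambda_j$.

Using $c^\alpha_\delta$ in (3), put
$$B_\alpha=\{\eta_{\alpha,\delta,t}:\delta\in S_\alpha,\ t\in V_{j(\alpha)}\}.$$
A branch is determined by $\alpha$ and by the suprema $t,\delta$ of its two coordinates. An infinite set of ordinals has no more limit points than elements. So the system is thin.

Given $\alpha$ and $x$, let $j=j(\alpha)$. Take a $\Lambda_j$-chain with $x\in P_0$, and obtain $\delta\in S_\alpha$ and $\langle W_\xi\rangle$ as in (2). Note that $\theta\subseteq W_0$.

Next take a $\theta$-chain $\langle H_s\rangle$ with $x,\delta,\langle W_\xi\rangle\in H_0$. Applying (2) to this chain gives $t\in V_j$ such that $H=H_t$ satisfies $H\cap\theta=t$ and $\operatorname{pr}(\rho_t)\subseteq H$. Define $M_i,N_i$ as in Lemma 4.1 with $\rho=\rho_t$, and let $\eta=\eta_{\alpha,\delta,t}$.

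The sequence $\eta\restriction(1+i)$ is definable from $\alpha,\theta,\rho_t\restriction i$ and $c^\alpha_\delta\restriction(\xi_i+1)$, which all lie in $W_{\xi_i}\cap H$. By (2), $\eta(1+i)\in N_i\setminus M_i$. So we have a frame. Under the extra hypothesis, $H$ and all $W_\xi$ are closed, and hence so is the frame.

Let $\nu=\eta_{\beta,\varepsilon,u}$ with $\beta\neq\alpha$. By Lemma 2.1 we may assume $\operatorname{pr}(\nu)\subseteq W\cap H$. Then $\beta\in W\cap H$, $u\le t$, and $\varepsilon$ is a limit point of $M\cap\lambda$.

- If $j(\beta)=j$, then $\varepsilon\le\delta$ because $W\cap\Lambda_j=\delta$. Also $\varepsilon\ne\delta$ because $S_\alpha\cap S_\beta=\emptyset$. Hence $\beta,\varepsilon,u\in W$, and $\nu\in W$.
- If $j(\beta)\ne j$, then $u\ne t$, so $u\in W\cap H$. By Lemma 4.1(a), $\varepsilon\in W\cup H$. Hence $\nu\in W\cup H$.

In both cases $\nu$ is quiet by Lemma 4.1(b).

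### Regular λ

Here we use the standard stationary-set construction. We choose disjoint sets $S_\alpha\subseteq S^\lambda_\kappa$ and increasing cofinal maps $d_\delta:\kappa\to\delta$, and put $B_\alpha=\{\langle\alpha\rangle^\frown d_\delta:\delta\in S_\alpha\}$. This system is thin.

Given a $\lambda$-chain with $x\in P_0$, it suffices to find a frame with $M=P_\delta$, where $\delta\in S_\alpha$ and $P_\delta\cap\lambda=\delta$. Indeed, suppose $\nu=\langle\beta\rangle^\frown d_\varepsilon$ with $\beta\neq\alpha$ and $\operatorname{pr}(\nu)\subseteq M$. Then $\varepsilon<\delta$, so $\nu\in M$. Lemma 2.1 now gives the required quietness.

*Case 1: $\chi^{<\kappa}<\lambda$ for all $\chi<\lambda$.* Take any disjoint stationary $S_\alpha$ and any $d_\delta$. Choose $\delta\in S_\alpha$ with $P_\delta\cap\lambda=\delta$, and let $\eta=\langle\alpha\rangle^\frown d_\delta$.

Recursively let $M_i=P_{\xi+1}$, with $d_\delta(i)\le\xi<\delta$, include all earlier $N_j$. Let $k$ be least with $\eta(k)\notin M_i$. By closedness, $\eta\restriction k\in M_i$. Take $N_i=P_{\xi'+1}$ containing $\eta(k)$, with $\xi'<\delta$. This is a closed frame.

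*Case 2: otherwise.* Then $\kappa>\aleph_0$ and $\lambda>\kappa^+$. Split the set of Fact B into $\lambda$ stationary pieces. Apply Lemma 3.1, with $\vartheta=\kappa^+$ and $\tau=\kappa$, to the sets $D_\delta$ on the $\alpha$-th piece, obtaining a club $E^*_\alpha$. Let $S_\alpha$ consist of the $\delta$ in that piece for which $D_\delta\cap E^*_\alpha$ is cofinal in $\delta$.

Define $d_\delta$ recursively. Let $\sigma_i=\sup_{l<i}d_\delta(l)$, and let $\zeta_i$ be least with $e_{\zeta_i}=D_\delta\cap(\sigma_i+1)$. Let $d_\delta(i)$ be the least member of $D_\delta\cap E^*_\alpha$ above $\sigma_i$ and $\zeta_i$. Running the same recursion inside $e_{\zeta_i}$ recovers $d_\delta\restriction i$. So this restriction is definable from $i$, $\zeta_i$ and $x$.

Choose $\delta\in S_\alpha$ with $D_\delta\cap E^*_\alpha\subseteq\{\gamma:P_\gamma\cap\lambda=\gamma\}$. Then $M_i=P_{d_\delta(i)}$ and $N_i=P_{d_\delta(i)+1}$ give the required frame. ∎

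## 6. Closed frames at the remaining cardinals

Theorem 1 needs closed frames, but it needs quietness for fewer branches. Call a system *adequate* if, for all $\alpha$, $x$ and $F:{}^{<\kappa}\lambda\to[\lambda]^{<\kappa}$, there is a closed frame for $(\alpha,x)$ in which all members of $B_\beta$ are quiet whenever
$$\beta\in\bigcup_{k<\kappa}F(\eta\restriction k)\setminus\{\alpha\}.\tag{4}$$

**Proposition 6.1.** If $\mu=\mu^{<\kappa}<\lambda=\lambda^{<\kappa}$ and $\lambda$ is not $\kappa$-exceptional, there is an adequate system.

*Proof.* If $\chi^{<\kappa}<\lambda$ for all $\chi<\lambda$, use Theorem 4. Otherwise let $\chi$ be least with $\chi^{<\kappa}=\lambda$, so that $\mu<\chi<\lambda$.

Since $(\vartheta^{<\kappa})^{<\kappa}=\vartheta^{<\kappa}$, minimality gives $\vartheta^{<\kappa}<\chi$ for all $\vartheta<\chi$. Hence $\operatorname{cf}\chi<\kappa$, as otherwise $\chi^{<\kappa}=\chi$. In particular $\chi$ is singular.

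**Case 1: $\chi$ is not a strong limit.** There is $\vartheta=\vartheta^{<\kappa}$ with $\mu\le\vartheta<\chi\le2^\vartheta$. Then $\Lambda=\vartheta^{++}<\lambda\le2^\vartheta$. Fix a $\vartheta\cdot\kappa$-guessing sequence $\langle c_\delta:\delta\in S\rangle$ on $\Lambda$.

Let $Q$ be the set of partial functions from $\vartheta$ to $2$ of size less than $\kappa$. Fix an injection $\operatorname{cd}:{}^{<\kappa}Q\to\vartheta$. For $r\in{}^\kappa Q$ put
$$\xi^r_i=\vartheta\cdot i+\operatorname{cd}(r\restriction(i+1)),\qquad \eta^r_{\alpha,\delta}=\langle\alpha\rangle^\frown\langle c_\delta(\xi^r_i+1):i<\kappa\rangle.$$

Define sets $R_\alpha\subseteq{}^\kappa Q$ as follows. If $\vartheta^\kappa>\lambda$, let them be distinct singletons. Otherwise we use a coding in the style of Engelking and Karłowicz [10]: choose distinct $f_\alpha\in{}^\vartheta2$, and let $R_\alpha$ consist of the $r$ with $r(i)\subseteq f_\alpha$ for all $i$. Either way, $B_\alpha=\{\eta^r_{\alpha,\delta}:\delta\in S,\ r\in R_\alpha\}$ has size at most $\lambda$.

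Given $\alpha,x,F$, obtain $\delta$ and closed $W_\xi$ as in (2). We choose $r\in R_\alpha$ so that, with $\eta=\eta^r_{\alpha,\delta}$, we have $r\notin R_\beta$ for every $\beta$ in (4). For singletons this is automatic. Otherwise, $\eta\restriction(1+i)$ depends only on $r\restriction i$. So we can recursively choose $r(i)\subseteq f_\alpha$ with $r(i)\not\subseteq f_\beta$ for all $\beta\in\bigcup_{k\le1+i}F(\eta\restriction k)\setminus\{\alpha\}$.

Put $M_i=W_{\xi^r_i}$ and $N_i=W_{\xi^r_i+1}$. By (2) and closedness, this is a closed frame.

Let $\nu=\eta^{r'}_{\beta,\varepsilon}\in B_\beta$ with $\beta$ as in (4), so $r'\ne r$. We may assume $\operatorname{pr}(\nu)\subseteq M$, whence $\varepsilon\le\delta$. If $\varepsilon<\delta$, all entries of $\nu$ lie in one $M_i$, and $\nu$ is quiet by closedness and Lemma 2.1.

If $\varepsilon=\delta$, the entry $\nu(1+j)$ lies in $N_i\setminus M_i$ only when $\xi^{r'}_j=\xi^r_i$. This forces $r'\restriction(i+1)=r\restriction(i+1)$. So for large $i$ we have $\beta\in M_i$, and no entry of $\nu$ lies in $N_i\setminus M_i$. Closedness gives (Q1). An entry $\gamma\notin M_i$ satisfies $M_i{\uparrow}\gamma=N_i{\uparrow}\gamma=\Lambda$, which gives (Q2).

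**Case 2: $\chi$ is a strong limit.** Then $\lambda=2^\chi$. Since $\lambda$ is not exceptional, $\lambda=\chi^+$.

Let $\theta=\mu^{++}$, and enumerate $[\lambda]^\theta$ as $\langle w^\zeta:\zeta<\lambda\rangle$. Split the set of Fact B into stationary sets $S_\alpha$ $(\alpha<\lambda)$. By Fact C, fix a diamond sequence $\langle Z_\delta:\delta\in S_\alpha\rangle$ on each.

A *tower at $\delta$* is a sequence $\langle\zeta_\xi:\xi<\theta\cdot\kappa\rangle$ from $Z_\delta$ such that, writing $w_\xi=w^{\zeta_\xi}$:

- the $w_\xi$ are increasing bounded subsets of $\delta$, with union cofinal in $\delta$;
- $\zeta_\xi\in w_{\xi+1}$ for every $\xi$.

Let $S'$ be the set of $\delta$ that have a tower. Fix one for each $\delta\in S'$, and put $c_\delta(\xi+1)=\sup w_\xi$. Only these values of $c_\delta$ occur in (3).

The set $\bigcup_\xi w_\xi$ has at most $\theta$ limit points. So we can recursively choose $h(\delta)<\theta^+$ different from $h(\varepsilon)$ for all its limit points $\varepsilon\in S'\cap\delta$.

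Let $\langle V_\sigma:\sigma<\theta^+\rangle$ be as in Fact D, and fix increasing cofinal maps $\rho_t:\kappa\to t$ for $t\in S^\theta_\kappa$. (Almost disjoint stationary sets play a related role in the case $\lambda=\aleph_{\alpha+\omega}$ of [1].) Using (3), put
$$B_\alpha=\{\eta_{\alpha,\delta,t}:\delta\in S_\alpha\cap S',\ t\in V_{h(\delta)}\}.$$

Given $\alpha$ and $x$, let $K(w)$ be the least closed submodel including $w\cup\theta\cup\{x\}$. Put $Z=\{\zeta:K(w^\zeta)\cap\lambda=w^\zeta\}$. Since $\theta^{<\kappa}=\theta$, the sets $w^\zeta$ $(\zeta\in Z)$ are cofinal in $[\lambda]^\theta$. Take a $\lambda$-chain with $x,Z\in P_0$, and choose $\delta\in S_\alpha$ with $P_\delta\cap\lambda=\delta$ and $Z_\delta=Z\cap\delta$.

We check that $\delta\in S'$. For $\theta\cdot i\le\xi<\theta\cdot(i+1)$, let $\zeta_\xi$ be the least $\zeta\in Z$ such that $w^\zeta$ contains the $i$-th member of $D_\delta$ and includes $w^{\zeta_{\xi'}}\cup\{\zeta_{\xi'}\}$ for all $\xi'<\xi$. Each $\zeta_\xi$ is definable from members of $P_0$ and an initial segment of $D_\delta$ lying in $P_\delta$. Hence $\zeta_\xi<\delta$ and $\sup w^{\zeta_\xi}<\delta$, so this is a tower.

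Now use the tower fixed in advance at $\delta$, and put $W_\xi=K(w_\xi)$. Then $W_\xi\cap\lambda=w_\xi\in W_{\xi+1}$. So $W_{\xi+1}$ contains all limit points of $w_\xi$, and $c_\delta(\xi+1)\in W_{\xi+1}\setminus W_\xi$.

Take a $\theta$-chain $\langle H_s\rangle$ with $x,\delta,\langle W_\xi\rangle\in H_0$. Choose $t\in V_{h(\delta)}$ with $H_t\cap\theta=t$. Apply Lemma 4.1 with $H=H_t$ and $\rho=\rho_t$. The resulting $M_i,N_i$ are closed, so together with $\eta_{\alpha,\delta,t}$ they satisfy (E).

Let $\nu=\eta_{\beta,\varepsilon,u}$ with $\beta\ne\alpha$ and $\operatorname{pr}(\nu)\subseteq M$. Then $\beta\in M$ and $u\le t$. Also $\varepsilon<\delta$ is a limit point of $M\cap\lambda\subseteq\bigcup_\xi w_\xi$, so $h(\varepsilon)\ne h(\delta)$.

If $\varepsilon\in W$, then $\nu\in W$. Otherwise $\varepsilon\in H$ by Lemma 4.1(a). Then $H$ contains a club disjoint from $V_{h(\varepsilon)}\cap V_{h(\delta)}$, and $t$ belongs to this club. Thus $t\notin V_{h(\varepsilon)}$, so $u<t$ and $\nu\in H$. In both cases Lemma 4.1(b) shows that $\nu$ is quiet. ∎

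## 7. Proofs of Theorems 1 and 3

We may assume that $T_1$ has Skolem functions. For Theorem 1, put $\mu=|T_1|^{<\kappa}$, or $\mu=2^{|T_1|}+2^{<\kappa}$ for the assertion about saturation. Then $\kappa\le\mu=\mu^{<\kappa}<\lambda$.

Fix an adequate system and tuples $a_s$ as in Fact A. For $A\subseteq\lambda$ let
$$I_A={}^{<\kappa}\lambda\cup\bigcup_{\alpha\in A}B_\alpha,$$
and let $\mathfrak E_A$ be the Skolem hull of $\{a_s:s\in I_A\}$.

We use a form of Shelah's notion of representation [3, §2]. A *representation* of a model over $I_A$ assigns to each element $b$ a label $\ell(b)<\mu$ and a sequence $\operatorname{supp}(b)\in{}^{<\kappa}I_A$ whose length is determined by the label. For finite tuples, concatenate the labels and the supports. We require that tuples with equal labels and similar supports have the same type. By Fact A, $\mathfrak E_A$ has a representation, with labels coding Skolem terms.

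**Lemma 7.1.** Each $\mathfrak E_A$ has a $\kappa$-compact elementary extension $\mathfrak M_A$ of size $\lambda$ with a representation over $I_A$. These can be chosen so that $A\subseteq A'$ implies $\mathfrak M_A\preceq\mathfrak M_{A'}$. If $2^{|T_1|}\le\mu$, they can be chosen $\kappa$-saturated.

*Proof.* Let $\mathfrak M$ be represented, and let $U$ be a regular ultrafilter on an infinite cardinal $\sigma$. Assume that $\sigma<\kappa$, or that $\sigma=|T_1|$ and $2^\sigma\le\mu$.

Let $\mathfrak M^+$ consist of those $g/U\in\mathfrak M^\sigma/U$ for which the range of $g$ lies in the Skolem hull of fewer than $\kappa$ elements. This set is closed under Skolem functions, so $\mathfrak M\preceq\mathfrak M^+$. It realizes every finitely satisfiable set of at most $\sigma$ formulas over fewer than $\kappa$ parameters from $\mathfrak M$. To see this, use regularity of $U$ and choose the coordinate witnesses in the hull of the parameters.

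For a new element $g/U$, write $g(v)=\mathbf t_v(\bar b)$ for $v<\sigma$, where the $\mathbf t_v$ are terms and $\bar b=\langle b_l:l<\gamma\rangle$ with $\gamma<\kappa$. Give it a fresh label coding $\langle\ell(b_l)\rangle_l$ and $\langle\mathbf t_v\rangle_v$. Its support is the concatenation of the supports of the $b_l$. The number of new labels is at most
$$\sum_{\gamma<\kappa}\mu^{|\gamma|}\cdot(|T_1|+|\gamma|)^\sigma\le\mu.$$
Old elements keep their labels and supports. By Łoś's theorem this is a representation.

Iterate $\kappa$ times, taking unions at limits and using each allowed $\sigma$ cofinally often. If no $\sigma$ is allowed, then $\kappa=\aleph_0$ and we keep $\mathfrak E_A$. Use the same ultrafilters for all $A$. Regularity of $\kappa$ gives the stated compactness or saturation.

An element is determined by its label and support, so the size is at most $\mu\cdot\lambda^{<\kappa}=\lambda$. By (1), the tuples $a_{\langle\gamma\rangle}$ are distinct, so the size is exactly $\lambda$. ∎

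*Proof of Theorem 1.* Suppose $\alpha\in A\setminus A'$ and $f$ elementarily embeds the reduct of $\mathfrak M_A$ into that of $\mathfrak M_{A'}$. Put $d_s=f(a_s)$. Let $F(s)$ be the set of first entries of members of $\operatorname{supp}(d_s)$. Let $x$ code the map $s\mapsto(\ell(d_s),\operatorname{supp}(d_s))$. Take a closed frame for $\alpha,x,F$ as in the definition of adequacy, with branch $\eta$.

For $\nu$ in $\operatorname{supp}(d_\eta)$, put $\nu^-=\nu\restriction1$ if $\lg\nu=\kappa$ and $\nu(0)\notin\bigcup_kF(\eta\restriction k)$. Otherwise put $\nu^-=\nu$. Every $\nu^-$ is quiet, and there are fewer than $\kappa$ of them. Fix $i$ at which (Q1) and (Q2) hold for all of them. Take $k$ from (E), and put $\bar r=\operatorname{supp}(d_{\eta\restriction(k+1)})$. The members of $\bar r$ lie in $N_i$.

**Claim.** For each $\nu$ in $\operatorname{supp}(d_\eta)$ there is a finite $Y_\nu\subseteq M_i\cap{}^{\le\kappa}\lambda$ with the following property. If $r$ occurs in $\bar r$, $r'\in M_i\cap{}^{\le\kappa}\lambda$, and $\operatorname{rel}(r,y)=\operatorname{rel}(r',y)$ for all $y\in Y_\nu$, then $\operatorname{rel}(r,\nu)=\operatorname{rel}(r',\nu)$.

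If $\nu^-\neq\nu$, no member of $\bar r$ begins with $\nu(0)$, so a set that works for $\nu^-$ works for $\nu$. We may therefore replace $\nu$ by $\nu^-$. There are three cases.

1. If $\nu\in M_i$, take $Y_\nu=\{\nu\}$.

2. Suppose $\nu\notin M_i$ but all its entries lie in $M_i$. By closedness, $\lg\nu=\kappa$ and $\operatorname{pr}(\nu)\subseteq M_i$. By (Q1), $\nu$ does not occur in $\bar r$. Take $Y_\nu=\{\nu\restriction m\}$, where $m<\kappa$ exceeds $\lg(r\wedge\nu)$ for all $r$ in $\bar r$.

3. Otherwise let $m$ be least with $\nu(m)\notin M_i$. Then $p=\nu\restriction m\in M_i$, and (Q2) gives $\beta:=M_i{\uparrow}\nu(m)=N_i{\uparrow}\nu(m)>\nu(m)$. Take $Y_\nu=\{p,p^\frown\beta\}$, omitting the second member if $\beta=\lambda$. Consider any $r\in N_i\cap{}^{\le\kappa}\lambda$. If $r$ does not properly extend $p$, then $\operatorname{rel}(r,p)$ determines $\operatorname{rel}(r,\nu)$. If it does, then $r(m)\notin[\nu(m),\beta)$. So $r\wedge\nu=p$, and $r<_{\rm lex}\nu$ exactly when $r(m)<\beta$. This too is determined by the relations of $r$ to $Y_\nu$.

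This proves the Claim.

Let $\bar y$ enumerate $\bigcup_\nu Y_\nu$ in length less than $\kappa$. By closedness, $M_i$ contains $\bar y$ and the similarity type of $\bar r^\frown\bar y$. It also contains $\ell(d_{\eta\restriction(k+1)})$ and $\eta\restriction k$.

By elementarity there is $\gamma\in M_i\cap\lambda$ such that $s=(\eta\restriction k)^\frown\gamma$ satisfies:

- $\ell(d_s)=\ell(d_{\eta\restriction(k+1)})$;
- $\operatorname{supp}(d_s)^\frown\bar y$ is similar to $\bar r^\frown\bar y$.

The members of $\operatorname{supp}(d_s)$ lie in $M_i$. By the Claim, $(d_\eta,d_s)$ and $(d_\eta,d_{\eta\restriction(k+1)})$ have equal labels and similar supports, hence the same type. But $\gamma\ne\eta(k)$, since $\eta(k)\notin M_i$. This contradicts (1).

Finally, $\mathcal P(\lambda)$ contains $2^\lambda$ pairwise incomparable sets. ∎

*Proof of Theorem 3.* Use the system of Theorem 4 for $\kappa=\aleph_0$ and the given $\mu$, and take $\mathfrak M_A=\mathfrak E_A$. All submodels are closed, so the preceding proof gives the embeddability pattern.

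(a) By thinness, $X$ lies in the hull of $\{a_s:s\in Y\}$ for some subtree $Y\subseteq I_A$ of size $|X|+\aleph_0$ that contains every infinite $\eta\in I_A$ with $\operatorname{pr}(\eta)\subseteq Y$.

Each $s\in I_A\setminus Y$ has a longest initial segment $p$ in $Y$. Its relations to members of $Y$ are determined by $\lg s$, by $p$, and by the least $\gamma>s(\lg p)$ with $p^\frown\gamma\in Y$, if there is one. So finite sequences from $I_A$ have at most $|Y|$ similarity types over $Y$. Counting terms and using Fact A gives the bound.

(b) In a $\mu^+$-c.c. extension, cardinals and regularity above $\mu$ are preserved. Every club of a regular $\Lambda>\mu$ includes a ground-model club. So stationarity, (G1) and (G2) persist at these cardinals. For $\kappa=\aleph_0$, the verifications in §5 use only these properties of the chosen objects, together with absolute ones. Thus the same system remains complicated, and the non-embedding proof applies in the extension. ∎

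## 8. Proof of Theorem 2

Take a complicated system for $\mu=|T|+\kappa$. Since $\kappa<\kappa(T)$, there are finite tuples $a$ and $b_k$ $(k<\kappa)$, and formulas $\varphi_k$, such that $\varphi_k(a,b_k)$ holds and $\varphi_k(x,b_k)$ forks over $\{b_l:l<k\}$.

We build $\mathfrak M_A$ by a nonforking construction, as in [2, IV]. This is a sequence of finite tuples $g_\zeta$, with bases $u_\zeta\subseteq\zeta$, such that $g_\zeta$ is independent from all earlier tuples over $g[u_\zeta]$. Call a set $X$ of indices *full* if $u_\zeta\subseteq X$ for all $\zeta\in X$. By induction, using symmetry and transitivity of nonforking,
$$g[X]\text{ is independent from }g[Y]\text{ over }g[X\cap Y]\quad\text{for all full }X,Y.\tag{5}$$

The construction has three phases.

1. In order of length, add $a_s$ for each $s\in{}^{k+1}\lambda$, $k<\kappa$. Its base consists of the tuples $a_{s\restriction(l+1)}$ with $l<k$. Arrange that $\langle a_{s\restriction(l+1)}:l\le k\rangle$ has the type of $\langle b_l:l\le k\rangle$, and that siblings have the same strong type over their common base. Siblings then form a Morley sequence, so the formulas $\varphi_k(x,a_{p^\frown\gamma})$ $(\gamma<\lambda)$ are $n$-inconsistent for some finite $n$.

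2. For each $\eta\in\bigcup_{\alpha\in A}B_\alpha$, add $a_\eta$ satisfying all $\varphi_k(x,a_{\eta\restriction(k+1)})$, with these parameters as its base.

3. In $\kappa$ rounds of $\lambda$ steps, realize all consistent sets of fewer than $\kappa$ formulas over what has been built, using bases of size less than $\kappa$. If $\lambda\ge2^{|T|}$, realize all complete types over fewer than $\kappa$ parameters.

The result is a model of size $\lambda$ with the required compactness or saturation.

Suppose $f:\mathfrak M_A\to\mathfrak M_{A'}$ is elementary and $\alpha\in A\setminus A'$. Put $d_s=f(a_s)$. Let $x$ code $f$ and both constructions. Take a frame for $(\alpha,x)$, with branch $\eta$, in which all members of $\bigcup_{\beta\ne\alpha}B_\beta$ are quiet.

In the construction of $\mathfrak M_{A'}$, let $X$ be the full set generated by finitely many indices whose tuples cover $d_\eta$. It consists of fewer than $\kappa$ indices, together with the indices of nodes along fewer than $\kappa$ branches from $\bigcup_{\beta\in A'}B_\beta$. By (Q1), there is $i$ with $X\cap N_i\subseteq M_i$.

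The indices in $N_i$ form a full set, since bases have size at most $\kappa$. By (5), the type of $d_\eta$ over $\mathfrak M_{A'}\cap N_i$ does not fork over the model $\mathfrak M_{A'}\cap M_i$. It is therefore finitely satisfiable in that model.

Take $k$ from (E). Some tuple $d\in M_i$ satisfies $\varphi_k(x,d_{\eta\restriction(k+1)})$. The set
$$\{\gamma<\lambda:\ \models\varphi_k(d,d_{(\eta\restriction k)^\frown\gamma})\}$$
is finite, belongs to $M_i$, and contains $\eta(k)$. Hence $\eta(k)\in M_i$, a contradiction. ∎

## 9. On the hypotheses

**Theorem 1 needs $\lambda=\lambda^{<\kappa}$.** Let $T_1$ have a binary function $G$ such that every finite partial function is a restriction of some $G(z,\cdot)$. In a $\kappa$-compact model the same holds for partial functions of size less than $\kappa$. So its cardinality $\lambda$ satisfies $\lambda^{<\kappa}=\lambda$.

**The inequality $\lambda>|T_1|^{<\kappa}$ cannot be weakened to $\ge$.** Let $T$ be stable with $\kappa<\kappa(T)$, and let $\lambda=\lambda^{|T|}$. Let $T_1$ be the elementary diagram of a saturated model of $T$ of size $\lambda$. Every model of $T$ of size $\lambda$ then embeds elementarily into the reduct of every model of $T_1$.

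**Theorem 4 needs some assumption at $\lambda=\kappa^+$.** Given a complicated system, index the proper initial segments of members of $B_0$ by ordinals below $\lambda$. For a sequence $s$, list the indices of its proper initial segments in order of length, and let $e(s)$ be the set of those that exceed all earlier ones.

Take a frame for $\alpha=0$ with the indexing and a given club in $M_0$. By (E), the sets $M_i\cap\lambda$ are strictly increasing ordinals, and $\operatorname{pr}(\eta)\subseteq M$. So $\delta=M\cap\lambda$ has cofinality $\kappa$ and belongs to the club. The set $e(\eta)$ is cofinal in $\delta$ of order type $\kappa$. Each of its proper initial segments is $e(s)$ for some $s$ with index below $\delta$.

Thus a stationary subset of $S^{\kappa^+}_\kappa$ belongs to the approachability ideal $I[\kappa^+]$. Mitchell [11] showed that, relative to a large cardinal, this consistently fails for $\kappa=\aleph_1$.
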